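# Analytic integrable approximation of regular regions with many nonlinear resonance chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The regular region of a mixed phase space contains many nonlinear resonance chains, while the usual integrable normal form describes only one. We construct real-analytic, exactly integrable maps that contain any finite number of prescribed chains. They approximate every twist map pieced together from single-chain normal forms, with first derivatives and to any accuracy. An analytic invariant forces a balance condition on neighboring chains. The first step of the construction meets this condition by inserting thin auxiliary chains and then makes actions and frequencies analytic. The second step makes the tori analytic by a change of coordinates. For the standard map at small kicking strength $\kappa$ the error is below any power of $\kappa$, whereas a single chain leaves an error of at least order $\kappa^2$.

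## I. INTRODUCTION

Area-preserving maps describe periodically driven systems in celestial mechanics, accelerator physics and molecular physics. Typically they are neither integrable nor fully chaotic [1]. Their regular regions consist of invariant tori, with chains of islands at the rational frequencies in between.

Many calculations replace such a region by an integrable system. For resonance-assisted tunneling [2–4] this system has to contain the relevant chains. It also has to be analytic if its tori are to be continued into complex phase space. Kullig, Löbner, Mertig, Bäcker and Ketzmerick [5] obtained an approximation with one chain, by combining a normal form with the iterative canonical transformations of Ref. [6]. They left the case of several chains open, since no suitable normal form was available.

Other approaches supply parts of an answer. Averaging gives exponentially accurate Hamiltonians, but separately for each resonance zone [7]. Polynomial approximate invariants can display island chains [8, 9], but in general they do not come with a map that conserves them exactly. Smooth cutoffs bring many resonances into one normal form [10], at the price of analyticity. Explicit analytic integrable maps [11, 12] form finite-parameter families, whose chains cannot be prescribed freely. To our knowledge, no analytic integrable model with a prescribed set of chains has been given.

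In this paper we construct such models for any number of chains. The chains need not be small, and the map need not be close to a rotation or a shear. We also prove an obstruction, which shows that additional thin chains are in general unavoidable.

In Sec. II we introduce the maps and state the main theorem. In Sec. III we carry out the construction. In Sec. IV we apply it to the standard map and compare with a single chain. Section V contains a summary and outlook, and the Appendix proves the obstruction.

## II. EXAMPLE SYSTEM WITH SEVERAL RESONANCES

Our example is the standard map [1]
$$
U(q,p)=\bigl(q+p,\;p+\kappa\sin(q+p)\bigr),\qquad q\in\mathbb R/2\pi\mathbb Z , \tag{1}
$$
in the variables of Ref. [5] multiplied by $2\pi$. For small $\kappa$ it has resonances near the momenta $2\pi s/r$.

One autonomous flow cannot describe neighboring chains of different frequencies, because the frequency of a flow tends to zero at every separatrix. We therefore use maps that are flows in a different rotating frame near each chain.

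Let $M$ be the image of a closed round disk or straight annulus under a smooth canonical transformation. Smooth means $C^\infty$. A smooth area-preserving diffeomorphism $V$ of $M$ is a *chain map* if $M$ contains finitely many nested chains with the following properties.

**(C1)** An invariant annulus around chain $j$ has canonical coordinates $(\theta,I)$ in which
$$
V=R_j^{s_j}\circ\varphi_{K_j}. \tag{2}
$$
Here $R_j$ is the rotation of $\theta$ by $2\pi/r_j$, and $\varphi_{K_j}$ is the time-one map of an $R_j$-invariant Hamiltonian $K_j$. This Hamiltonian has $r_j$ nondegenerate saddles and $r_j$ nondegenerate minima, and its level sets are arranged like those of $I^2/2+\cos r_j\theta$. We set $K_j=0$ on the separatrix. The chain is the set $K_j\le0$, and its frequency is $\omega_j=2\pi s_j/r_j$. The integers $r_j,s_j$ need not be coprime.

**(C2)** The *gaps*, i.e., the components of the complement of the chains, are filled with invariant tori. Near chain $j$ these are level curves of $K_j$. In action–angle coordinates, $V(\vartheta,J)=(\vartheta+\omega(J),J)$ with $\omega'>0$, and $\omega\to\omega_j$ at chain $j$. In a disk, $(\vartheta,J)$ are smooth canonical polar coordinates near the central fixed point.

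Decreasing frequencies are covered by passing to $V^{-1}$. With one chain, Eq. (2) is the type of approximation used in Ref. [5].

Examples with many chains are the time-one maps of
$$
H_0(I)+\sum_j G_j(\theta-\omega_jt,\,I), \tag{3}
$$
where $G_j$ is $2\pi/r_j$-periodic in the angle and the $G_j$ are supported in disjoint intervals of $I$. It suffices that $K_j=H_0-\omega_jI+G_j$ has $\partial_I^2K_j>0$ and the critical points required in (C1). Indeed, differentiating the action twice with respect to the energy gives
$$
\omega'(J)=\frac{\langle \partial_I^2K_j/(\partial_IK_j)^3\rangle}{\langle1/\partial_IK_j\rangle^{3}}>0 , \tag{4}
$$
with averages over $\theta$ along the torus.

The functions in Eq. (3) and the shape of the tori can be fitted to a given system as in Ref. [5]. The cutoffs, however, are not analytic. Our main result removes this defect without loss of accuracy.

**Theorem 1.** *Let $V$ be a chain map, $D$ a compact subset of the interior of $M$, and $\delta>0$. There is a real-analytic area-preserving diffeomorphism $W$ of an open set containing $D$ with the following properties.*

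1. *$W$ has a real-analytic invariant whose critical points are nondegenerate.*
2. *$\|W-V\|_{C^1(D)}<\delta$.*
3. *Every chain of $V$ persists in $W$, with the same $r_j$ and $s_j$ and with its area changed by less than $\delta$. The other chains of $W$ have total area less than $\delta$.*

## III. ANALYTIC APPROXIMATION WITH SEVERAL RESONANCES

As in Refs. [5, 6], we treat actions and frequencies first and shapes afterwards. Each perturbation is chosen after the preceding ones have been fixed. We use throughout that a $C^2$-small change of a Hamiltonian gives a $C^1$-small change of its time-one map.

### A. Action and frequency approximation

#### 1. Balance condition

Number the chains $1,\dots,N$ by increasing action. Let gap $j$ lie between chains $j$ and $j+1$, and put $\Delta_j=\omega_{j+1}-\omega_j$.

We continue $K_j$ through both adjacent gaps by $dK_j=(\omega-\omega_j)\,dJ$, and $R_j$ as a rotation of $\vartheta$. Then Eq. (2) holds there too. In gap $j$,
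$$
dK_j-dK_{j+1}=\Delta_j\,dJ . \tag{5}
$$
The value of $K_j$ at chain $j+1$ and the value of $K_{j+1}$ at chain $j$ are the *heights*
$$
A_j=\int_{\text{gap }j}(\omega-\omega_j)\,dJ,\qquad B_j=\int_{\text{gap }j}(\omega_{j+1}-\omega)\,dJ .
$$
By the canonical Morse lemma [13], the flow of $K_j$ on the tori next to chain $j$ has period
$$
T(K)=2\pi\left|\frac{dJ}{dK}\right|=\frac{2\pi}{|\omega-\omega_j|}=a(K)\log\frac1K+b(K), \tag{6}
$$
with smooth $a,b$ and $a(0)>0$.

**Theorem 2.** *Let a real-analytic chain map have a nonconstant real-analytic invariant. If one gap adjacent to chain $j$ ends at another chain, at $K_j=L$, then $K_j\le L$ in the other adjacent gap. In particular,*
$$
A_j=B_{j-1}\qquad(1<j<N). \tag{7}
$$

The proof is in the Appendix. Equation (7) is the reflection law of the symplectic billiard [14] in the graph of $\int\omega\,dJ$. For thin chains and constant $\omega'$, it says that the frequencies are equally spaced. The lowest resonances, $s/r=0,\frac13,\frac12,\frac23$, are not.

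Integration by parts expresses the heights through the areas under the separatrices and the mean actions of the saddle orbits. These are continuous in the $C^1$ topology. A violation of Eq. (7) therefore cannot be repaired by a small perturbation unless new chains are added.

We call $V$ *balanced* if $N\ge2$, if Eq. (7) holds, and if the two outer gaps satisfy $\max K_1<A_1$ and $\max K_N<B_{N-1}$. We then write $L_j$ for the height at which chain $j$ sees its neighbors.

#### 2. Auxiliary chains

**Lemma 1.** *An arbitrarily $C^1$-small perturbation, which adds chains of arbitrarily small area, makes $V$ balanced. One can also arrange that $K_j=\lambda_juv$ with $\lambda_j>0$ in canonical coordinates $(u,v)$ near each saddle.*

*Proof.* If $V$ has no chain, first insert one as in (c) below.

(a) *Leaving the chains.* In the gaps put $\mu=dJ/d\omega$. To a frequency step $[\nu,\nu']$ assign the heights
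$$
A=\int_\nu^{\nu'}(\omega-\nu)\,\mu\,d\omega,\qquad B=\int_\nu^{\nu'}(\nu'-\omega)\,\mu\,d\omega .
$$
On both sides of each $\omega_j$, mark the frequency seen from $\omega_j$ at a small height $e$. Continue away from the chain, choosing each new mark so that the current mark sees its two neighbors at equal heights.

By Eq. (6), close to a chain $\mu=-T^3/(4\pi^2T')$ increases with the distance from the chain. There the successive heights do not increase. Above the chain this follows from
$$
A-B=\int_\nu^{\nu'}(2\omega-\nu-\nu')\,\mu\,d\omega\ge0 ,
$$
and below the chain it follows in the same way.

On a compact part of a gap, $\log\mu$ is Lipschitz. There $A/B=1+O(\nu'-\nu)$, so the heights change only by a bounded factor in total. Hence all heights are $O(e)$, and the steps tend to zero uniformly with $e$. For fixed $e$ the steps stay bounded below, so the marks reach any fixed interval in the gap after finitely many steps.

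(b) *Joining the sequences.* Fix in each gap a frequency interval $\mathcal J$ away from the chains. In an outer gap, let it reach the boundary or the central fixed point. Stop each sequence after its first full step inside $\mathcal J$.

Given $\varepsilon>0$, fill the rest of $\mathcal J$ with marks whose adjacent steps have ratio $1+O(\varepsilon)$. In an outer gap, put the last mark half a step from the end. For small $e$ this can be done with uniformly small steps. Indeed, a geometric decrease from the larger entering step $d$ to the smaller one uses a length $O(d/\varepsilon)$, and the remaining length can be divided evenly.

The two heights at each mark in $\mathcal J$ now agree up to a factor $1+O(\varepsilon)$. We assign one target height to each mark of the filled part. Where a sequence from (a) ends, we keep its incoming height. At the other marks we take one of the present heights times $1+z$, with $z$ common to the gap.

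On each filled step, multiply $\mu$ by $1+c_1\psi_1+c_2\psi_2$. Here $\psi_1,\psi_2$ are two fixed bumps with disjoint supports, rescaled to the step. The two linear equations that give $A$ and $B$ their targets are uniformly invertible, so $c_1,c_2=O(\varepsilon+|z|)$.

The action of a step is $(A+B)/(\nu'-\nu)$. The total action of $\mathcal J$ is thus affine in $z$, with slope bounded below, and some $z=O(\varepsilon)$ restores its original value. Then $\omega(J)$ changes only within $\mathcal J$, and by $O(\varepsilon)$ in $C^1$. The marks are now balanced. The outer inequalities hold because a half step has about a quarter of the height of a full step.

(c) *Inserting chains.* Move each new mark slightly to a value $\nu=2\pi s/r$. Near its torus, $V$ has the form (2) with the strictly convex Hamiltonian $\int(\omega-\nu)\,dJ$. Add $\varepsilon'\zeta(J)\cos r\vartheta$ to this Hamiltonian, where $\zeta$ is a cutoff equal to one near the torus. For small $\varepsilon'$ this creates a thin chain of type (C1).

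Next, replace each $K_j$ near its saddles by its quadratic part, using $R_j$-symmetric cutoffs of radius $\varrho$. This changes $K_j$ by $O(\varrho)$ in $C^2$.

All these changes can be made arbitrarily small. So can their effect on the heights, as one sees by integrating Eq. (5) from a fixed torus in the middle of each gap.

(d) *Restoring exact balance.* A small bump added to $\omega(J)$ in the middle of gap $j$ changes $A_j$ by its integral, and $B_j$ by the opposite amount. For $j=2,\dots,N-1$ in turn, we use it to make $A_j=B_{j-1}$. The strict outer inequalities persist. ∎

From here on, $\omega'>0$ is needed only in the weaker form that $K_j$ is strictly monotone across each adjacent gap. This survives all our perturbations, since they create no further critical points and change $\omega$ uniformly little.

#### 3. Adjusting the saddles

Since $K_j=\lambda_juv$ near the saddles, the periods above and below chain $j$ are
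$$
T^\pm(K)=r_j\left[\frac1{\lambda_j}\log\frac1{|K|}+\tau^\pm(K)\right]. \tag{8}
$$
Up to a constant, $\tau^\pm$ is the travel time between neighboring saddle charts along the upper or lower separatrix branch. It is smooth for both signs of $K$. An island orbit close to the separatrix follows each branch once, so its period is
$$
T^{\rm isl}=(T^++T^-)/r_j . \tag{9}
$$

The next lemma spreads a finite delay over many scales. A similar device is used in Ref. [15] to remove Mather invariants of interval maps.

**Lemma 2.** *Given constants $\tau^\pm_*$, an arbitrarily $C^2$-small change of $K_j$ makes $\tau^\pm(K)=\tau_*^\pm$ for all small $|K|$. The separatrix and the heights are unchanged, and $K_j=\lambda_juv$ still holds close to the saddles.*

*Proof.* Consider the outgoing branch $u>0$; the other one is treated alike. In the box $\varrho\le u\le2\varrho$, $|\lambda_juv|\le\varrho^2$, use the canonical coordinates $E=\lambda_juv$ and $t=\lambda_j^{-1}\log(u/\varrho)$.

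Let $w(t)$ be a fixed bump of unit integral in the box. Define a new Hamiltonian $K$ implicitly by
$$
E=K+m(K)\,w(t),
$$
where $m(0)=0$ and $m$ is supported in $|K|<\varrho^2/2$. The new flow has $\dot t=1/(1+m'w)$, so the passage takes an extra time $m'(K)$.

Rescaling $u,v$ by $\varrho$ and the energies by $\varrho^2$ leaves second derivatives unchanged. It shows that
$$
\|K-E\|_{C^2}\le C\sup\bigl(|m'|+\varrho^2|m''|\bigr)
$$
when the right side is small, with $C$ independent of $\varrho$.

Now take $n$ disjoint boxes of small sizes $\varrho_i$, with
$$
m_i(K)=\frac1n\,\zeta\!\left(\frac K{\varrho_i^2}\right)\int_0^K(\tau^+_*-\tau^+)\,dK ,
$$
where $\zeta$ is a cutoff equal to one near zero. The $C^2$ change is $O(1/n)$, and near $K=0$ the delays add up to $\tau_*^+-\tau^+$. We repeat this at the $R_j$-images of the boxes. The zero level is unchanged, and so is $K_j$ in the middle of the gaps. Hence the heights are unchanged as well. ∎

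By Eq. (5), next to chain $j$,
$$
\frac{d(L_{j\pm1}-K_{j\pm1})}{dK_j}=\frac{\Delta^\pm T^\pm}{2\pi}-1 ,
$$
where $\Delta^+=\Delta_j$ and $\Delta^-=\Delta_{j-1}$. We can therefore choose $\tau_*^\pm$ such that, for small $K_j>0$,
$$
L_{j\pm1}-K_{j\pm1}=\Lambda(\alpha_j^\pm K_j),\qquad \Lambda(y)=y\log\frac1y,\qquad \alpha_j^\pm=\frac{\Delta^\pm r_j}{2\pi\lambda_j}. \tag{10}
$$
On the two sides that face the outer gaps we choose any constants.

#### 4. Invariant and time functions

We now label the tori by variables $x_j$, with $x_j=0$ on the separatrix of chain $j$.

In gap 1, let $x_1$ increase smoothly from 0 to 1 as a function of $K_1$. Choose it proportional to $K_1$ near chain 1, with $1-x_1$ proportional to $K_2$ near chain 2. Then propagate the labels by two rules:

- In gap $j$, put $x_{j+1}=1-x_j$.
- On both sides of chain $j$, let $x_j$ be the same function of $K_j$.

Because $V$ is balanced, each gap between two chains corresponds to the full interval $(0,1)$. On the outer gaps, $x_1$ and $x_N$ stay away from 1.

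We claim that each $x_j$ is proportional to $K_j$ near chain $j$. By Eq. (10), $L_j-K_j$ equals $\Lambda(\alpha^+_{j-1}K_{j-1})$ near chain $j-1$, and $\Lambda(\alpha^-_{j+1}K_{j+1})$ near chain $j+1$. Since $\Lambda$ is injective near zero, the second rule identifies $K_{j+1}$ with a multiple of $K_{j-1}$. The claim follows by induction.

We extend this proportionality into the islands, where $x_j<0$. The function $F$ that equals $x_j$ for even $j$ and $1-x_j$ for odd $j$ is then a global smooth invariant with nondegenerate critical points.

Introduce the *time functions* $f_j(x_j)=dK_j/dx_j$. The map $\varphi_{K_j}$ is the flow of $x_j$ for the time $f_j(x_j)$. The function $f_j(x)$ is constant for $x\le0$ and near $0$. By Eq. (10), near $x=1$ it has the form
$$
f_j(x)=\gamma_j\log\frac1{|1-x|}+\text{const}. \tag{11}
$$

Let $P_j^\pm(x)$ be the periods of the flow of $x_j$ above and below chain $j$, and $P_j^{\rm isl}(x)$ its period in the islands. Equation (5) gives
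$$
P_j^\pm(x)=\frac{2\pi}{\Delta^\pm}\bigl[f_j(x)+f_{j\pm1}(1-x)\bigr]. \tag{12}
$$
On the outer gaps we set $\Delta_0=\Delta_N=1$ and use Eq. (12) to define $f_0$ and $f_{N+1}$. These also have the form (11) near $1$.

Next we extend the $f_j$ beyond $x=1$. The aim is that, with $P_j^\pm$ defined by Eq. (12) also for $x<0$,
$$
P_j^{\rm isl}(x)=\bigl[P_j^+(x)+P_j^-(x)\bigr]/r_j \tag{13}
$$
holds throughout each island.

Extend $f_0$ and $f_1$ by Eq. (11). For $j=1,\dots,N$ in turn, solve Eq. (13) for $f_{j+1}(1-x)$ on the range of the islands, and continue the result smoothly beyond that range. By Eq. (9) and Lemma 2, this agrees with Eq. (11) just above $1$. After smooth continuation of $f_0$ and $f_{N+1}$ to the left, we have
$$
f_j(x)=\gamma_j\log\frac1{|1-x|}+Q_j(x)\qquad(0\le j\le N+1), \tag{14}
$$
with $Q_j$ smooth on the real line.

#### 5. Analytic actions and frequencies

Replace each $Q_j$ by a polynomial that is $C^\infty$-close to it on a large interval, keeping $\gamma_j$ fixed. Call the new time functions $\tilde f_j$, and define new periods $\tilde P$ by Eqs. (12) and (13).

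The new periods are analytic in each gap and each island, up to and including the elliptic points. The logarithms cancel in $\delta P=\tilde P-P$. Thus $\delta P$ is smooth and small, also across the separatrices.

We realize these periods by passing to an area form $\tilde\sigma=\rho\,dq\wedge dp$. This multiplies the time element $dt$ along each level curve of $x_j$ by $\rho$. Near the separatrix of chain $j$ put
$$
\rho=1+\delta P_j^+(x_j)\,w^++\delta P_j^-(x_j)\,w^- .
$$
The fixed, $R_j$-invariant functions $w^\pm$ are supported in flow boxes across the upper and lower branches, away from the saddles. They satisfy $\int w^\pm dt=1/r_j$ on every passage through a box.

Away from the separatrices put $\rho=\tilde P/P$, which depends only on $x_j$. In between, interpolate with a cutoff in $x_j$. Both prescriptions give the period $\tilde P$, so the interpolation does too. The density $\rho$ is $C^\infty$-close to 1.

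Between the middles of the two gaps adjacent to chain $j$, define
$$
\tilde V=R_j^{s_j}\circ\bigl(\text{$\tilde\sigma$-flow of $x_j$ for the time $\tilde f_j(x_j)$}\bigr). \tag{15}
$$
For $j=1$ and $j=N$, use this formula on the whole outer gap as well.

In the middle of gap $j$, two such formulas apply. They advance points along the flow of $x_j$ for the times
$$
\frac{\omega_j\tilde P_j^+}{2\pi}+\tilde f_j(x_j)\qquad\text{and}\qquad\frac{\omega_{j+1}\tilde P_j^+}{2\pi}-\tilde f_{j+1}(1-x_j).
$$
These are equal by Eq. (12). Hence $\tilde V$ is a well-defined diffeomorphism. It preserves $\tilde\sigma$ and $F$, and it is $C^\infty$-close to the map obtained from Lemmas 1 and 2.

### B. Shape approximation

The periods and time functions are now analytic, but the tori are still only smooth. We first find an analytic structure adapted to them, using the description of a separatrix by saddle charts and travel times [16]. We then map this structure to the ordinary one. Nonstandard analytic structures are used in a related way in Refs. [17, 18].

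#### 1. Analytic coordinates

We cover the interior of $M$ by four kinds of smooth charts. At the $r_j$ saddles, branches and islands of a chain, we use $R_j$-images of the same charts. All flows refer to $\tilde\sigma$.

(i) Near a saddle, take $(u,v)$. There $\rho=1$, and $x_j$ is a multiple of $uv$.

(ii) Along a separatrix branch, take $(x_j,t)$. Here $t$ is the flow time from a line $u=\text{const}$ in the chart that the branch leaves. The transition to the next saddle chart involves the travel time. By Lemma 2 and the choice of $\rho$, this time equals $\tilde P_j^\pm/r_j$ minus its logarithmic term, up to a constant. That identity holds for both signs of $x_j$, so the transition is analytic.

(iii) In each gap and each island, choose a smooth curve that crosses every torus once and transversally. Near the separatrices, let it be an analytic curve in the charts (ii). Take as coordinates $x_j$ and the flow time from this curve, modulo $\tilde P(x_j)$. The periods are analytic, so these charts are analytically compatible with each other. They are also compatible with (i) and (ii), once those are restricted to thin neighborhoods of the separatrices.

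(iv) At an elliptic point, the canonical Morse lemma [13] gives smooth coordinates $(X,Y)$ in which $x_j$ is a function of the action $(X^2+Y^2)/2$. The derivative of the action with respect to $x_j$ is $\pm\tilde P/2\pi$, which is analytic and nonzero. So this function is analytic. We take $(X,Y)$ as a chart and let the curve of (iii) end along a ray.

These charts define a real-analytic structure $\mathcal A$ compatible with the smooth one. In it, $\tilde\sigma$ and $F$ are analytic. Each $R_j$ is analytic too: it permutes the charts of its chain, and in the adjacent gaps it is the flow for a fixed fraction of the period. By Eq. (15), $\tilde V$ is analytic.

#### 2. Canonical transformation

We use the following consequence of Grauert's embedding theorem [19]: every smooth map between real-analytic manifolds is a $C^2$ limit, on compact sets, of analytic maps. Below we may shrink $M$ slightly to an invariant region that contains $D$.

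Suppose first that $M$ is a round disk or a straight annulus. Approximate the inclusion of $M$ in the plane or cylinder by an embedding $\Psi_0$ that is analytic with respect to $\mathcal A$. It carries $\tilde\sigma$ to a form $\rho_0\,dq\wedge dp$, where $\rho_0$ is analytic and $C^1$-close to 1.

Let $p_0$ be the momentum at the center of the disk or annulus. The analytic near-identity map
$$
\Psi_1(q,p)=\Bigl(q,\;p_0+\int_{p_0}^p\rho_0(q,p')\,dp'\Bigr) \tag{16}
$$
carries this form to $dq\wedge dp$. With $\Psi=\Psi_1\circ\Psi_0$, set
$$
W=\Psi\circ\tilde V\circ\Psi^{-1}.
$$
The map $W$ is analytic and area-preserving, and it has the analytic invariant $F\circ\Psi^{-1}$. Since $\Psi$ is $C^1$-close to the identity, $W$ is $C^1$-close to $V$. The areas of all chains have changed arbitrarily little.

In general, $M$ is the image of such a domain under a smooth canonical transformation $S$. We then apply the construction to $S^{-1}\circ V\circ S$. Approximate $S$ in $C^2$ by an analytic map, and correct its Jacobian on the source side by a map of the form (16). Conjugation with the resulting analytic canonical transformation gives $W$. This proves Theorem 1. ∎

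## IV. APPLICATION TO THE STANDARD MAP

### A. Error caused by an omitted resonance

An integrable twist map without a chain at a given rational frequency has a torus of periodic points there. This limits its accuracy.

**Lemma 3.** *Let $s/r$ be a reduced fraction. Let a continuous map $W$ have a noncontractible closed curve on which $W^r(q,p)=(q+2\pi s,p)$. For small $\kappa$, the maximum $\delta$ of $|W-U|$ on the orbits of this curve satisfies $\delta\ge c_r\kappa^r$, where $c_r>0$ does not depend on $W$.*

*Proof.* Put $\omega=2\pi s/r$. The orbits satisfy
$$
q_{n+1}-2q_n+q_{n-1}=\kappa\sin q_n+O(\delta).
$$
Write $q_n=x+n\omega+y_n$, with $y$ of period $r$ and mean zero. As the initial point goes around the curve, $x$ takes all values modulo $2\pi$.

The second difference is invertible on sequences of period $r$ and mean zero. By contraction, the mean-zero part of the equation gives $y=y^*(x,\kappa)+O(\delta)$, where $y^*$ is analytic and independent of $W$. The mean over $n$ then gives
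$$
g(x):=\kappa\,\langle\sin(x+n\omega+y_n^*)\rangle=O(\delta)\qquad\text{for all }x .
$$

At order $\kappa^k$, $y_n^*$ is a trigonometric polynomial of degree at most $k$ in $x+n\omega$. We follow its highest harmonics, as for the semistandard map [20]. Put $z=-\kappa e^{i(x+n\omega)}$, and write these terms of $iy_n^*$ as $Y=\sum_kY_kz^k$. For $1\le k<r$ they satisfy
$$
8\sin^2(k\omega/2)\,Y_k=[z^{k-1}]\,e^{Y},
$$
where $[z^k]$ extracts a coefficient. By induction all these $Y_k$ are positive, and so is $[z^{r-1}]e^Y$.

The coefficient of $e^{irx}$ in $g$ therefore has modulus $\frac12\kappa^r[z^{r-1}]e^Y+O(\kappa^{r+1})$. This must be $O(\delta)$. ∎

Consider a region whose frequencies include $0$ and $\pi$. A normal form with one chain omits at least one of these two resonances. Its error is therefore at least $c\kappa^2$, however well it is fitted.

### B. Approximation to any order

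**Theorem 3.** *Fix $b>0$ and $n\ge1$. For all small $\kappa$ there is a real-analytic area-preserving map $W$, with a nonconstant real-analytic invariant, such that*
$$
\|W-U\|_{C^1(|p|\le b)}\le C_{n,b}\,\kappa^{n+1}.
$$

*Proof.* The map $U$ is the time-one map of
$$
\tfrac12p^2+\kappa\,\beta(t)\cos\bigl(q+(1-t)p\bigr),\qquad0\le t\le1,
$$
where $\beta$ is a smooth bump of unit integral supported in $(0,1)$. Indeed, $q+(1-t)p$ is constant along the motion. We extend this Hamiltonian periodically in $t$.

We normalize it with cutoffs in the momentum, following Ref. [10]. Suppose that the term of order $\kappa^l$, with $l\le n$, is
$$
\sum_{|k|\le l}\sum_m h_{km}(p)\,e^{i(kq-2\pi mt)} .
$$
Put $\zeta_{km}=\zeta(p-2\pi m/k)$ for $k\ne0$, $\zeta_{00}=1$, and $\zeta_{0m}=0$ for $m\neq0$. The cutoff $\zeta$ equals one near zero. It is so narrow that different fractions with denominator at most $n$ give disjoint supports.

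The Lie transformation generated by
$$
\kappa^l\sum_{k,m}\frac{(1-\zeta_{km})\,h_{km}}{i(kp-2\pi m)}\,e^{i(kq-2\pi mt)}
$$
replaces $h_{km}$ by $\zeta_{km}h_{km}$. Under Poisson brackets both the orders in $\kappa$ and the degrees in $q$ add. So every higher order keeps the assumed form.

After $n$ steps we obtain a Hamiltonian of the form (3), up to a smooth remainder $O(\kappa^{n+1})$. It has $H_0=p^2/2+O(\kappa)$, and one term for each reduced fraction $s/r$ with $r\le n$. This term is
$$
G(\theta,p)=\kappa^r\,\mathrm{Re}\bigl[c(p)e^{ir\theta}\bigr]+O(\kappa^{r+1}),\qquad \theta=q-\omega t,\quad\omega=\frac{2\pi s}{r}.
$$
Drop the remainder and transform the time-one map back. The resulting map $V$ satisfies $\|V-U\|_{C^1}=O(\kappa^{n+1})$ on bounded sets.

It remains to check (C1). The Hamiltonian $K=H_0-\omega p+G$ is strictly convex in $p$. Its minimum in $p$ lies on a curve $p=\Pi(\theta)=\omega+O(\kappa)$.

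Suppose that $c(\omega)=0$. Then the vector field of $K$ is $O(\kappa^{r+1})$ on this curve. The rigid rotation by $\omega$ maps the curve to itself periodically. After transforming back, it would agree with $U$ there up to $O(\kappa^{r+1})$. This contradicts Lemma 3, so $c(\omega)\ne0$.

Consequently, in $C^2$,
$$
K(\theta,\Pi(\theta))=\text{const}+\kappa^r\,\mathrm{Re}\bigl[c(\omega)e^{ir\theta}\bigr]+O(\kappa^{r+1}).
$$
This function has one nondegenerate maximum and one nondegenerate minimum per period, which gives (C1). Equation (4) gives (C2).

Thus $V$ is a chain map on an annulus containing $|p|\le b$, with boundary circles chosen outside the supports of the cutoffs. Theorem 1 with $\delta=\kappa^{n+1}$ completes the proof. ∎

## V. SUMMARY AND OUTLOOK

We have extended the integrable approximation of Ref. [5] from one resonance chain to any finite number, keeping both the map and its invariant real-analytic. An analytic invariant requires neighboring chains to be balanced, and thin auxiliary chains always achieve this at an arbitrarily small $C^1$ cost. For the standard map, the error drops from at least order $\kappa^2$ to below every power of $\kappa$.

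Theorem 1 has no smallness assumption. It applies to any chain map fitted to the regular region of a mixed system, and the result inherits the accuracy of that fit. Our quantitative bounds, however, concern small $\kappa$. We give no error estimate at the values near $\kappa=3.4$ studied numerically in Ref. [5].

The construction proves existence and gives no closed formula. It does not control second derivatives, nor the width of the complex domain to which $W$ extends. That width would be needed for tunneling calculations, and Theorem 2 suggests that it is tied to the auxiliary chains. Secondary chains inside the islands and higher-dimensional phase spaces also remain open.

## APPENDIX: NECESSITY OF THE BALANCE CONDITION

We prove Theorem 2. Let $F$ be the analytic invariant.

1.) In a gap, $F$ is constant on the tori with irrational frequency. By continuity it is a function of $J$. Since $F$ is analytic and nonconstant, near any torus $F-\text{const}=\pm y^m$, where $y$ is a smooth function of $J$ with nonzero derivative.

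A smooth function that satisfies a nontrivial analytic equation is analytic [21]. Hence $y$ is analytic, the tori form an analytic family, and $J$ and $\omega$ are analytic in $y$. In the two gaps next to chain $j$ we therefore have $F=\Phi^\pm(K_j)$, with $\Phi^\pm$ analytic on the respective open ranges of $K_j$.

2.) Consider a saddle of chain $j$. By Moser's theorem [22], there are analytic canonical coordinates $(u,v)$ in which $V^{r_j}$ is the time-$r_j$ map of an analytic Hamiltonian $\mathcal K(uv)$, with $\mathcal K(0)=0$ and $\mathcal K'(0)\ne0$. Invariance of the Taylor series of $F$ shows that $F$ is an analytic function of $uv$.

In the two quadrants that belong to the gaps, $K_j$ and $\mathcal K$ thus have the same level curves and the same time-$r_j$ map. They therefore coincide. So $\Phi^+$ and $\Phi^-$ are restrictions of one function that is analytic at $0$. By the identity theorem they agree on their common range.

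3.) Suppose that the upper gap ends at chain $j+1$ at height $L$, and that $K_j$ exceeds $L$ in the lower gap. The opposite case is symmetric. Then $\Phi^+$ continues analytically through $L$. Let $F_*$ be the value of $F$ on the separatrix of chain $j+1$. On approaching this separatrix,
$$
F-F_*\sim c\,(L-K_j)^m ,
$$
with $c\ne0$ and an integer $m\ge1$. Applying 2.) to chain $j+1$ gives
$$
F-F_*\sim c'K_{j+1}^{\,n},
$$
with $c'\neq0$ and an integer $n\ge1$. But Eqs. (5) and (6) give
$$
L-K_j\sim\alpha\,K_{j+1}\log(1/K_{j+1}),\qquad\alpha>0 .
$$
The logarithm makes these three relations incompatible. ∎
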